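# A short proof of the isotropic–nematic sharp-interface limit with anisotropic elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Ren and Wang showed that the Landau–de Gennes flow with negative anisotropic elastic constant converges to mean curvature flow, coupled to the Oseen–Frank flow with normal anchoring. Their result consists of approximate solutions of every order, a uniform spectral bound, and nonlinear stability. We give a short, self-contained proof of all three statements. The expansion becomes a triangular recursion once slack variables are inserted into the limit equations. The spectral bound follows by completing a square along the director field.

## 1. The theorem

Let $\mathbb S$ be the space of symmetric traceless $3\times3$ matrices. Fix $L\in(-\frac32,0)$ and put
$$\beta=\sqrt{1+2L/3},\qquad \mu=-L/6>0,\qquad N(n)=n\otimes n-\tfrac13I .$$
For $Q:\mathbb T^3\times[0,T]\to\mathbb S$ we consider
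$$\mathcal PQ+\varepsilon^{-2}f(Q)=0,\qquad \mathcal P=\partial_t-\mathcal L, \tag{1}$$
where
$$(\mathcal LQ)_{ij}=\Delta Q_{ij}+\tfrac L2\big(\partial_{ik}Q_{kj}+\partial_{jk}Q_{ki}-\tfrac23\delta_{ij}\partial_{kl}Q_{kl}\big),$$
$$f(Q)=Q-9\big(Q^2-\tfrac13|Q|^2I\big)+3|Q|^2Q .$$
The map $f$ is the gradient on $\mathbb S$ of the bulk potential. The quadratic form of $-\mathcal L$ is
$$\mathcal D(P)=\int|\nabla P|^2+L|\operatorname{div}P|^2.$$

A *smooth solution of the limit system* consists of a smooth family of closed surfaces $\Gamma_t$, $0\le t\le T$, dividing $\mathbb T^3$ into $\Omega_t^\pm$, and a smooth unit field $n_0$ on $\overline{\Omega^+}$, such that
$$\partial_td_0=\beta^2\Delta d_0\ \text{ and }\ n_0=\nabla d_0\ \text{ on }\Gamma,\qquad(\partial_tn_0-h)\times n_0=0\ \text{ in }\Omega^+. \tag{2}$$
Here $\Gamma,\Omega^\pm$ are the corresponding space-time sets, and $d_0$ is the signed distance to $\Gamma_t$, positive in $\Omega_t^+$. The first equation is mean curvature flow. The field $h=-\delta E/\delta n$ comes from the Oseen–Frank density
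$$E=\tfrac12|\nabla n|^2+\tfrac L4\big((\operatorname{div}n)^2+|n\times\operatorname{curl}n|^2\big).$$

We write $\|\cdot\|$ for the $L^2(\mathbb T^3)$ norm. Constants are independent of $\varepsilon\in(0,1]$ and $t\in[0,T]$.

**Theorem.** *Given a smooth solution of (2) and an integer $K\ge1$, there are smooth maps $Q^K:\mathbb T^3\times[0,T]\to\mathbb S$, depending on $\varepsilon$, with the following properties.*

**(A)** *As $\varepsilon\to0$, $Q^K\to N(n_0)$ in $\Omega^+$ and $Q^K\to0$ in $\Omega^-$, locally uniformly. With $R^K=\mathcal PQ^K+\varepsilon^{-2}f(Q^K)$,*
$$|Q^K|+\varepsilon|\nabla Q^K|\le C,\qquad |R^K|+\varepsilon|\nabla R^K|\le C\varepsilon^{K-1}.$$

**(B)** *For all $P\in H^1(\mathbb T^3;\mathbb S)$ and $t\in[0,T]$,*
$$\mathcal D(P)+\varepsilon^{-2}\int f'(Q^K)P:P\ \ge\ -C\|P\|^2 .$$

**(C)** *Let $k\ge7$, $K\ge k+1$, and $\mathcal E(w)=\sum_{i=0}^2\varepsilon^{6i}\|\nabla^iw\|^2$. If $Q^\varepsilon$ solves (1) and $\mathcal E(Q^\varepsilon-Q^K)\le C_0\varepsilon^{2k}$ at $t=0$, then for small $\varepsilon$ we have $\mathcal E(Q^\varepsilon-Q^K)\le C\varepsilon^{2k}$ on $[0,T]$.*

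### Previous work

Parts (A), (B), and (C) with $k=9$, $K=10$, are Theorems 1.1–1.3 of Dong, Ren and Wang [4]. To my knowledge, theirs is the only previous proof. The three-step strategy goes back to de Mottoni–Schatzman [3], Chen [2] and Alikakos–Bates–Chen [1].

Fei, Wang, Zhang and Zhang studied the limit formally in [6] and proved it for $L=0$ in [7]. Lin, Wang and Zhang [10] treated the static problem for $L<0$. Relative entropy proofs of convergence are available for $L=0$ [9], for an anisotropic vector model [11], and for the matrix Allen–Cahn equation [12]. They do not cover (1) with $L<0$, and they give neither (A) nor (B).

### What is new

The contribution is the proof, which differs from [4] in two main ways.

1. **The expansion.** We expand the director itself, and impose the interface conditions in (2) on the whole series, up to slack variables. Each order is then determined by linear problems in a fixed sequence. No solvability integral is evaluated, and no corrector is computed explicitly. The cancellations used in [4] to show that the first correctors obey linear equations are not needed.

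2. **The spectral bound.** We integrate by parts along the director instead of the normal to the interface. One inequality, used twice, replaces the normal coordinates, endpoint estimates, second-eigenvalue estimates and weighted derivative estimates of [4].

We keep three ideas from earlier work. The first is to compute modulo $d-\varepsilon z$ [1]. The second is the div–curl identity of [10], reproved below. The third is the observation of [4] that the curl term gives extra control of rotations of the director. The slack variables are in the spirit of Lyapunov–Schmidt reduction. Completing the square is the classical ground-state substitution, which [4, 5] use in normal coordinates.

## 2. Preliminaries

### Algebra

For a unit vector $n$ write $N=N(n)$, $y^\perp=y-(y\cdot n)n$, and $n\odot y=n\otimes y+y\otimes n$. Then $\mathbb S$ is the orthogonal sum of
$$\mathbb S_0=\mathbb RN,\qquad\mathbb S_1=\{n\odot y:y\perp n\},\qquad\mathbb S_2=\{P:Pn=0\}.$$
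The projections are polynomial in $n$:
$$\Pi_0P=\tfrac32(P:N)N,\qquad\Pi_1P=n\odot(Pn)^\perp,\qquad\Pi_2=1-\Pi_0-\Pi_1.$$
We have $N^2=\frac13N+\frac29I$. Also, $NP+PN$ equals $\frac13P$ on $\mathbb S_1$ and $-\frac23P$ on $\mathbb S_2$. Hence
$$f(rN)=r\,q_1(r)N,\qquad f'(rN)=\sum_jq_j(r)\Pi_j, \tag{3}$$
$$q_0=1-6r+6r^2,\qquad q_1=(1-r)(1-2r),\qquad q_2=1+6r+2r^2 .$$
In particular $f(N)=0$ and $f'(N)=\Pi_0+9\Pi_2$.

Write $\mathcal L=\sigma^{ij}\partial_{ij}$, with $\sigma^{ij}=\sigma^{ji}$ self-adjoint on $\mathbb S$. Put $\sigma(\xi,\eta)=\sigma^{ij}\xi_i\eta_j$ and $\sigma(\xi)=\sigma(\xi,\xi)$, so that
$$\sigma(\xi)P=|\xi|^2P+\tfrac L2\big(\xi\odot P\xi-\tfrac23(\xi\cdot P\xi)I\big),\qquad P:\sigma(\xi)P=|\xi|^2|P|^2+L|P\xi|^2 .$$
From $|Pn|^2=\frac23|\Pi_0P|^2+\frac12|\Pi_1P|^2$ and $N\xi=\frac23(\xi\cdot n)n-\frac13\xi^\perp$ we obtain
$$\sigma(n)=\sum_j(\beta^2+\mu j^2)\Pi_j,\qquad 2\sigma(n,y)N=-\mu\,n\odot y\quad(y\perp n), \tag{4}$$
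$$N:\sigma(\xi,\eta)N=\tfrac23\beta^2\,\xi\cdot\eta+2\mu\,\xi^\perp\cdot\eta^\perp. \tag{5}$$
In particular $\sigma(\xi)\ge\beta^2|\xi|^2$, so $\mathcal D(P)\ge\beta^2\|\nabla P\|^2$.

For a unit field $n$ we have $|\nabla N|^2+L|\operatorname{div}N|^2=4E$. Varying $n$ in a direction $y\perp n$ gives $\mathcal PN:(n\odot y)=2(\partial_tn-h)\cdot y$. Thus the last equation in (2) says
$$\Pi_1(n_0)\,\mathcal PN(n_0)=0\quad\text{in }\overline{\Omega^+}. \tag{6}$$

### Three ordinary differential operators

Let $s(z)=(1+e^{-z/\beta})^{-1}$ and $\langle z\rangle=(1+z^2)^{1/2}$. Then
$$\beta s'=s(1-s),\qquad\beta^2s''=q_1(s)s,\qquad\beta^2s'''=q_0(s)s',\qquad q_1(s)=\beta(1-s)'+(1-s)^2. \tag{7}$$
By (3) and (4), the linearization at the profile $sN$ is
$$\mathcal M=-\sigma(n)\partial_z^2+f'(sN)=\sum_jM_j\Pi_j,\qquad M_j=-(\beta^2+\mu j^2)\partial_z^2+q_j(s).$$
Let $\mathscr S$ be the Schwartz space on $\mathbb R$.

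**Lemma 1.** *Each of the following maps is an isomorphism onto $\mathscr S$:*

- $(u,\lambda)\mapsto M_0u+\lambda s'$, *on* $\{u\in\mathscr S:\int us'=0\}\times\mathbb R$;
- $(u,a)\mapsto M_1u+\mu as''$, *on* $\mathscr S\times\mathbb R$;
- $u\mapsto M_2u$, *on* $\mathscr S$.

*In particular, the inverses preserve smooth dependence on parameters.*

*Proof.* By the open mapping theorem it suffices to prove bijectivity.

Suppose $M_jy\in\mathscr S$, and $y$ is $H^1$ near an end of $\mathbb R$ where $q_j(s)$ has a positive limit. Comparison with the supersolutions $C_r|z|^{-r}$ shows that $y$ decays rapidly at that end. By the equation and interpolation, so do its derivatives. The limit of $q_j(s)$ is positive in every case except $j=1$, $z\to+\infty$.

Since $q_2(s)\ge1$, Lax–Milgram settles $M_2$.

The operator $M_0:H^2\to L^2$ is self-adjoint and Fredholm, because $q_0(s)\to1$ at both ends. Its kernel is $\mathbb Rs'$, by (7) and constancy of the Wronskian. The Fredholm alternative settles $M_0$.

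By (7), $M_1s=-\mu s''$. So it remains to show that $M_1:\mathscr S\oplus\mathbb Rs\to\mathscr S$ is bijective. By the last identity in (7), the quadratic form of $M_1$ is
$$\int\mu(y')^2+\big(\beta y'-(1-s)y\big)^2 .$$
It is coercive on the Hilbert space $X=\{y:\ y',(1-s)y\in L^2\}$, which contains $\mathscr S\oplus\mathbb Rs$. This gives injectivity.

Since $|y(z)|\le C\langle z\rangle^{1/2}\|y\|_X$, Lax–Milgram solves $M_1y=g$ in $X$ for every $g\in\mathscr S$. The solution decays rapidly at $-\infty$, as above. At $+\infty$, the function $(\beta^2+\mu)y''=q_1(s)y-g$ decays rapidly and $y'\in L^2$. Hence $y$ converges rapidly to a constant there, and differentiating the equation gives $y-y(+\infty)s\in\mathscr S$. ∎

### Linear parabolic systems

We use the following classical result [8, Chapter VII]. Consider a linear second-order parabolic system with smooth coefficients and symmetric positive definite principal symbol, on a smooth compact domain or closed surface. If the source is smooth and vanishes near the initial time, then the problem with zero initial and Dirichlet data has a smooth solution. This also holds for sections of a vector bundle: add a heat equation on a complementary bundle.

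We need the following consequence.

**(P)** *On a smoothly moving domain or closed surface, such a system with arbitrary smooth source and Dirichlet data has a smooth solution on $[0,T]$, for some initial value.*

Indeed, pull back to a fixed domain and subtract an extension of the boundary data. Extend the coefficients and source to slightly negative times, with the source vanishing near the new initial time. Then solve with zero initial value.

## 3. Approximate solutions: proof of (A)

Modify $d_0$ away from $\Gamma$ so that it is smooth everywhere and keeps its sign. Choose $\delta>0$ so small that:

- $d_0$ is the signed distance in the tubular neighbourhood $\mathcal U=\{|d_0|<2\delta\}$;
- $n_0$ has a smooth unit extension to $\mathcal O=\{d_0>-2\delta\}$;
- $n_0\cdot\nabla d_0>0$ in $\mathcal U$.

We will use that a smooth function vanishing on $\Gamma$ is $d_0$ times a smooth function.

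### 3.1 The ansatz

Take $Q=s(z)Q^+(x,t)+\varepsilon U(z,x,t)$, to be evaluated at $z=d(x,t)/\varepsilon$. Primes on profiles denote $\partial_z$, and derivatives in $(x,t)$ are taken at fixed $z$. By the chain rule, $\varepsilon^2$ times the left side of (1) equals $s\mathcal R^++\mathcal I$, where
$$\begin{aligned}\mathcal R^+&=\varepsilon^2\mathcal PQ^++f(Q^+),\\ \mathcal I&=-\sigma(\nabla d)Q''+\varepsilon BQ'+\varepsilon^3\mathcal PU+f(Q)-sf(Q^+),\\ BP&=(\partial_td)P-\sigma^{ij}(\partial_{ij}d\,P+2\partial_id\,\partial_jP).\end{aligned} \tag{8}$$
Call a function of $(z,x,t)$ *decaying* if it is smooth in $(x,t)$ with values in $\mathscr S$. If $U$ is decaying, so is $\mathcal I$, because $f(sQ^+)-sf(Q^+)$ is divisible by $s(1-s)$.

Until §3.4, all unknowns are formal power series in $\varepsilon$, such as $d=\sum_\ell\varepsilon^\ell d_\ell$ and $n=\sum_\ell\varepsilon^\ell n_\ell$. We take
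$$Q^+=N+\varepsilon^2W,\qquad U=V+\varepsilon uN,\qquad N=N(n),$$
where $V,W$ are $\mathbb S$-valued and $u$ is scalar. The coefficients of $n,W$ are smooth on $\mathcal O$. Those of $V,u$ are decaying functions on $\mathbb R\times\mathcal U$.

Introduce scalar series $e,\lambda,\omega$ and vector series $a,b$ on $\mathcal U$, all independent of $z$. We impose
$$|\nabla d|^2=1,\qquad\partial_td-\beta^2\Delta d=d\,e+\varepsilon\lambda, \tag{9}$$
$$|n|^2=1,\qquad\nabla d=\omega n+d\,b+\varepsilon a,\qquad b\cdot n=0, \tag{10}$$
$$a\cdot n=0,\qquad V:N=0. \tag{11}$$
The condition $|n|^2=1$ is imposed on $\mathcal O$, and the others on $\mathcal U$. Thus $\varepsilon\lambda$ and $\varepsilon a$ are the defects in the law of motion and in the anchoring condition.

The algebraic identities of §2 hold for any formal series with $|n|^2=1$. Indeed, by truncating and normalizing, such a series agrees to any given order with an actual unit vector.

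### 3.2 The inner residual

**Lemma 2.** *There are expressions $F,g$, given in (14) below, with decaying coefficients and the following properties.*

1. *$F_\ell$ depends only on $d_\ell,n_\ell,b_\ell$ and on coefficients of order less than $\ell$.*
2. *$g_\ell$ depends only on coefficients of order at most $\ell$, and not on $u_\ell,\lambda_\ell$.*
3. *If (9)–(11) hold, then $\Pi_0F=0$ and*
$$\mathcal I\equiv\varepsilon\big\{\mathcal MV+\mu s''\,n\odot a-F\big\}+\varepsilon^2\big\{M_0u+\lambda s'-g\big\}N. \tag{12}$$

*Here $\equiv$ means equality up to $(d-\varepsilon z)$ times a series with decaying coefficients.*

*Proof.* Assume (9)–(11). By (3), (4) and (7), $f(sN)=s''\sigma(n)N$. Therefore
$$\mathcal I=s''\big(\sigma(n)-\sigma(\nabla d)\big)N+\varepsilon\big[s'BN-\sigma(\nabla d)U''+f'(sN)U\big]+\varepsilon^2Y,$$
$$Y=-s''\sigma(\nabla d)W+B(U'+\varepsilon s'W)+\varepsilon\mathcal PU+Y_f .$$
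Here $\varepsilon^2Y_f$ collects the terms of degree at least two in the explicitly written $\varepsilon$ in the polynomial
$$f(sN+\varepsilon U+\varepsilon^2sW)-sf(N+\varepsilon^2W).$$

In any term with a decaying factor, we may replace an undifferentiated $d$ by $\varepsilon z$. So we may replace $(\nabla d)^\perp=db+\varepsilon a$ by $\varepsilon p$, where
$$p=zb+a\perp n.$$
Since $\omega^2+|(\nabla d)^\perp|^2=1$, we may also replace $1-\omega$ by $\varepsilon^2\rho$, where $\rho=|p|^2/(1+\omega)$. The series $1+\omega$ is invertible because $\omega_0=n_0\cdot\nabla d_0>0$. Thus $\sigma(\nabla d)$ becomes
$$\sigma(n+\varepsilon p-\varepsilon^2\rho n)=\sigma(n)+2\varepsilon\sigma(n,p)+\varepsilon^2\tau,\qquad\tau=\sigma(p-\varepsilon\rho n)-2\rho\,\sigma(n).$$
Using (4), we obtain
$$\mathcal I\equiv\varepsilon\big[\mathcal MU+\mu s''\,n\odot p+s'BN\big]+\varepsilon^2Z,\qquad Z=Y-s''\tau N-\big(2\sigma(n,p)+\varepsilon\tau\big)U''. \tag{13}$$

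The main point is that $\Pi_0BN$ carries a further factor of $\varepsilon$. By self-adjointness of $\sigma^{ij}$ and (5),
$$N:BN=\tfrac23\partial_td-\partial_j\big(\partial_id\;N:\sigma^{ij}N\big)=\tfrac23(\partial_td-\beta^2\Delta d)-2\mu\operatorname{div}(db+\varepsilon a).$$
Use (9) and $b\cdot\nabla d=b\cdot(db+\varepsilon a)$, and then replace $d$ by $\varepsilon z$. This gives
$$s'\Pi_0BN\equiv\varepsilon s'\big[\lambda+ze-3\mu(b\cdot p+\operatorname{div}p)\big]N .$$
Since $\mathcal MU=\mathcal MV+\varepsilon(M_0u)N$, formula (13) becomes (12) with
$$\begin{aligned}F&=-\mu zs''\,n\odot b-(1-\Pi_0)(s'BN+\varepsilon Z),\\ g&=-s'\big[ze-3\mu(b\cdot p+\operatorname{div}p)\big]-\tfrac32Z:N.\end{aligned} \tag{14}$$

The expression $Z$ is a polynomial in $\varepsilon,z,s,(1+\omega)^{-1}$ and in $d,n,b,a,W,U$ and their derivatives. Each of its terms has a decaying factor. It does not contain $\lambda$, and it contains $u$ only through $U=V+\varepsilon uN$. Properties 1 and 2 can now be read off from (14). ∎

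### 3.3 The recursion

**Lemma 3.** *There are formal series, starting with the given $d_0$ and $n_0$, such that (9)–(11) hold, $\mathcal R^+=0$ on $\overline{\Omega^+}$, and both braces in (12) vanish.*

*Proof.* Since $f(N)=0$, the equation $\mathcal R^+=0$ has the form
$$\mathcal PN+f'(N)W+\varepsilon^2(\text{a polynomial in }\varepsilon,N,W)=0. \tag{15}$$
For $\ell=0,1,2,\dots$ we determine the coefficients in the order
$$(d_\ell,e_\ell)\ \to\ (n_\ell,W_\ell,b_\ell,\omega_\ell)\ \to\ (V_\ell,a_\ell)\ \to\ (u_\ell,\lambda_\ell).$$
"Known" means determined at an earlier stage.

*Step 1: equations (9).* For $\ell=0$, the function $e_0=(\partial_td_0-\beta^2\Delta d_0)/d_0$ is smooth by (2). For $\ell\ge1$ the equations are
$$\nabla d_0\cdot\nabla d_\ell=\text{known},\qquad(\partial_t-\beta^2\Delta-e_0)d_\ell-d_0e_\ell=\text{known}.$$
Integration along normals solves the first, up to an arbitrary function $\phi$ that is constant along normals. On $\Gamma$, the second becomes
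$$(\partial_t^\circ-\beta^2\Delta_{\Gamma_t}-e_0)\phi=\text{known},$$
where $\partial_t^\circ$ is the normal time derivative. Solve this by (P). Division by $d_0$ then defines $e_\ell$ in $\mathcal U$.

*Step 2: equations (10) and (15).* In this step $\Pi_j$ and $\perp$ refer to $n_0$, and $N_0=N(n_0)$. For $\ell=0$ take
$$\omega_0=n_0\cdot\nabla d_0,\qquad b_0=(\nabla d_0)^\perp/d_0,\qquad W_0=-(\Pi_0+\tfrac19\Pi_2)\mathcal PN_0 .$$
The anchoring condition makes $b_0$ smooth, and (6) gives (15) at order zero.

For $\ell\ge1$, the condition $|n|^2=1$ prescribes $n_\ell\cdot n_0$. With $v=n_\ell^\perp$, we must solve
$$\omega_0v+\omega_\ell n_0+d_0b_\ell=\text{known}\quad\text{in }\mathcal U, \tag{16}$$
$$\mathcal P(n_0\odot v)+f''(N_0)(n_0\odot v,W_0)+(\Pi_0+9\Pi_2)W_\ell=\text{known}\quad\text{in }\overline{\Omega^+}. \tag{17}$$
The part of (16) perpendicular to $n_0$ prescribes $v$ on $\Gamma$. Applying $\Pi_1$ to (17) removes $W_\ell$ and leaves a linear parabolic system for the section $n_0\odot v$ of the bundle $\mathbb S_1$. Its principal symbol $\Pi_1\sigma(\xi)\Pi_1$ is at least $\beta^2|\xi|^2$ on $\mathbb S_1$.

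Solve this Dirichlet problem by (P). The other components of (17) then define $W_\ell\in\mathbb S_0\oplus\mathbb S_2$. Extend $v\perp n_0$ and $W_\ell$ smoothly to $\mathcal O$.

Now the perpendicular part of (16) defines $b_\ell^\perp$, by division by $d_0$. The condition $b\cdot n=0$ defines $b_\ell\cdot n_0$. The $n_0$-component of (16) defines $\omega_\ell$.

*Step 3: the first brace and (11).* Here $\Pi_j$ refers to the series $n$ again, and we work modulo $\varepsilon^{\ell+1}$. By Lemma 2, $F$ is known. Apply Lemma 1 to each matrix entry and each coefficient to solve
$$M_1V^{(1)}+\mu s''A=\Pi_1F,\qquad M_2V^{(2)}=\Pi_2F,$$
with $V^{(j)}$ decaying and $A$ independent of $z$.

The projections do not depend on $z$, so uniqueness gives $\Pi_jV^{(j)}=V^{(j)}$ and $\Pi_1A=A$. Thus $A=n\odot a$ with $a=An\perp n$. Put $V=V^{(1)}+V^{(2)}$. Then (11) holds, and the first brace vanishes because $\Pi_0F=0$. By uniqueness, the coefficients of lower order are those found earlier.

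*Step 4: the second brace.* By Lemma 2, $g_\ell$ is now known. Solve $M_0u_\ell+\lambda_\ell s'=g_\ell$ by Lemma 1. ∎

### 3.4 Truncation

Multiply $d_\ell$ ($\ell\ge1$) and $U_\ell$ by a cutoff supported in $\mathcal U$ and equal to $1$ on $\{|d_0|\le\delta\}$. Multiply $Q_\ell^+$ by a cutoff supported in $\mathcal O$ and equal to $1$ on $\{d_0\ge-\delta\}$. Keeping the same names, define on $\mathbb T^3\times[0,T]$
$$d^K=\sum_{\ell\le K}\varepsilon^\ell d_\ell,\qquad z=\frac{d^K}\varepsilon,\qquad Q^K=s(z)\sum_{\ell\le K}\varepsilon^\ell Q^+_\ell+\sum_{\ell<K}\varepsilon^{\ell+1}U_\ell(z,x,t).$$
Since $z=d_0/\varepsilon+O(1)$, the convergence and the bounds on $Q^K$ in (A) are immediate.

We have $\varepsilon^2R^K=s\mathcal R^+_K+\mathcal I_K$, where $\mathcal R_K^+,\mathcal I_K$ are given by (8) for the truncated series. Both are polynomials in $\varepsilon$, and $\mathcal I_K$ has decaying coefficients. Where the relevant cutoffs equal $1$, they agree with $\mathcal R^+,\mathcal I$ through degree $K$.

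- On $\{|d_0|\le\delta\}$, Lemmas 2 and 3 show that $\mathcal I_K$ is a multiple of $d^K-\varepsilon z=0$, plus $O(\varepsilon^{K+1})$.
- On $\{|d_0|\ge\delta\}$, we have $\langle z\rangle\ge c/\varepsilon$, so $\mathcal I_K=O(\varepsilon^r)$ for every $r$.
- The coefficients of $\mathcal R_K^+$ of degree at most $K$ vanish on $\overline{\Omega^+}$. They are therefore $O(|d_0|^r)$ in $\Omega^-$ for every $r$. There $s(z)\le Ce^{-|d_0|/(\beta\varepsilon)}$, so $s\mathcal R_K^+=O(\varepsilon^{K+1})$ everywhere.

The same argument applies after one spatial differentiation, which costs at most a factor $\varepsilon^{-1}$. This proves (A). ∎

## 4. The spectral bound: proof of (B)

We may assume that $\varepsilon$ is small and $P$ is smooth. Choose smooth functions $\chi_1,\chi_2$ of $d_0$ with $\chi_1^2+\chi_2^2=1$, supported in $\{d_0>-\delta\}$ and $\{d_0<-\delta/2\}$ respectively. Since $\sum\chi_i\nabla\chi_i=0$,
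$$\mathcal D(P)\ge\mathcal D(\chi_1P)+\mathcal D(\chi_2P)-C\|P\|^2 .$$
On the support of $\chi_2$, $f'(Q^K)$ tends uniformly to the identity. So it suffices to treat $P$ supported in $\{d_0>-\delta\}$.

On this set put
$$m=\frac{n_0+\varepsilon n_1}{|n_0+\varepsilon n_1|},\qquad\partial_m=m\cdot\nabla.$$
The field $m$ is uniformly bounded in $C^2$. In this section $N$ and $\Pi_j$ refer to $m$. We need only two facts about the approximate solution:
$$Q^K=s(z)N+\varepsilon\widetilde V+O(\varepsilon^2),\qquad\widetilde V:N=0,\qquad|\widetilde V|\le C\langle z\rangle^{-1}, \tag{18}$$
$$|\partial_md^K-1|\le C\varepsilon^2\langle z\rangle^2. \tag{19}$$

For (18), take $\widetilde V=(1-\Pi_0)U_0$ and use $n_0\cdot n_1=0$ and $U_0:N(n_0)=0$.

Estimate (19) is trivial where $d_0\ge\delta$. Where $|d_0|\le\delta$, write
$$2(1-\partial_md^K)=|m-\nabla d^K|^2+1-|\nabla d^K|^2.$$
Anchoring gives $|m-\nabla d^K|\le C(|d_0|+\varepsilon)\le C\varepsilon\langle z\rangle$, and (9) gives $|\nabla d^K|^2=1+O(\varepsilon^2)$. This proves (19).

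Write $P=\varphi\widehat N+P_1+P_2$, with $\widehat N=N/|N|$ and $P_j=\Pi_jP$.

### Step 1. The elastic energy

We claim that for some constant $\alpha>\beta^2$,
$$\mathcal D(P)\ge\beta^2\|\partial_m\varphi\|^2+\alpha\|\partial_mP_1\|^2-C\|P\|^2. \tag{20}$$

Let $J_\xi y=\xi\times y$ and $\mathcal T(\xi)P=J_\xi P-PJ_\xi$. For a unit vector $\xi$, the map $\mathcal T(\xi)$ generates rotations about $\xi$. It preserves each $\mathbb S_j(\xi)$ and multiplies lengths there by $j$. So (4) says
$$P:\sigma(\xi)P=\beta^2|\xi|^2|P|^2+\mu|\mathcal T(\xi)P|^2 .$$
Put $\mathcal TP=\sum_i\mathcal T(e_i)\partial_{e_i}P$, which does not depend on the orthonormal basis $(e_i)$. Plancherel's theorem gives the div–curl identity of [10]:
$$\mathcal D(P)=\int\beta^2|\nabla P|^2+\mu|\mathcal TP|^2 .$$

At a given point choose a basis $(m,e_2,e_3)$. Then
$$|\Pi_1\partial_mP|\le|\mathcal T(m)\partial_mP|\le|\mathcal TP|+2|\partial_{e_2}P|+2|\partial_{e_3}P| .$$
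Since $\mu>0$, there is a constant $c>0$ with
$$\mathcal D(P)\ge\beta^2\|\widehat N:\partial_mP\|^2+(\beta^2+2c)\|\Pi_1\partial_mP\|^2 .$$

Now $\Pi_1\partial_mP=\partial_mP_1+O(|P|)$. Since $\partial_m\widehat N\in\mathbb S_1$, we also have $\widehat N:\partial_mP=\partial_m\varphi-P_1:\partial_m\widehat N$. One integration by parts gives
$$\Big|\int\partial_m\varphi\,(P_1:\partial_m\widehat N)\Big|\le C\|P\|\big(\|\partial_mP_1\|+\|P\|\big).$$
Young's inequality now yields (20) with $\alpha=\beta^2+c$.

### Step 2. Completing the square

Let $G$ be a smooth function on $\mathbb R$ with $|G'|\le C\langle z\rangle^{-2}$. For every smooth scalar or tensor field $y$ supported in $\{d_0>-\delta\}$,
$$\|\partial_my\|^2+\varepsilon^{-2}\int(G'+G^2)(z)\,|y|^2\ge-C\|y\|^2. \tag{21}$$
To see this, put $\psi=\varepsilon^{-1}G(z)-\frac12\operatorname{div}m$ and integrate by parts:
$$0\le\|\partial_my-\psi y\|^2=\|\partial_my\|^2+\int\big(\operatorname{div}(\psi m)+\psi^2\big)|y|^2 .$$
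The terms of order $\varepsilon^{-1}$ cancel, leaving
$$\operatorname{div}(\psi m)+\psi^2=\varepsilon^{-2}\big(G'\,\partial_md^K+G^2\big)-\tfrac12\partial_m\operatorname{div}m-\tfrac14(\operatorname{div}m)^2.$$
By (19) this equals $\varepsilon^{-2}(G'+G^2)+O(1)$, which proves (21).

For $y=\varphi$, take $G=s''/s'=(1-2s)/\beta$. By (7), $\beta^2(G'+G^2)=q_0(s)$.

For $y=P_1$, take
$$\alpha G=\beta(1-s)+\eta\theta,\qquad\theta(z)=\tfrac\pi2-\arctan z,$$
with $\eta>0$ small. By (7), Young's inequality and $\alpha>\beta^2$,
$$\begin{aligned}q_1(s)-\alpha(G'+G^2)&=(1-s)^2-\alpha^{-1}\big(\beta(1-s)+\eta\theta\big)^2+\eta\langle z\rangle^{-2}\\&\ge c(1-s)^2-C\eta^2\theta^2+\eta\langle z\rangle^{-2}.\end{aligned}$$
We have $\theta\le2\pi(1-s)$ for $z\le0$, and $\theta\le C\langle z\rangle^{-1}$ for $z\ge0$. So for a fixed small $\eta$, the right side is at least $\frac\eta2\langle z\rangle^{-2}$.

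Insert these two cases of (21) into (20), and use (3) and $q_2(s)\ge1$. The result is
$$\mathcal D(P)+\varepsilon^{-2}\int f'(sN)P:P\ \ge\ c\,\varepsilon^{-2}\int\frac{|P_1+P_2|^2}{\langle z\rangle^2}-C\|P\|^2. \tag{22}$$

### Step 3. The corrector

Since $f$ is a gradient, (18) gives
$$f'(Q^K)P:P=f'(sN)P:P+\varepsilon\,\widetilde V:f''(sN)(P,P)+O(\varepsilon^2|P|^2).$$
By (3), $f''(sN)(N,N)$ is a multiple of $N$, and hence orthogonal to $\widetilde V$. So the middle term contains no $\varphi^2$ contribution, and
$$\varepsilon^{-1}\big|\widetilde V:f''(sN)(P,P)\big|\le\frac{C\,|P_1+P_2|\,|P|}{\varepsilon\langle z\rangle}\le\frac{c\,|P_1+P_2|^2}{\varepsilon^2\langle z\rangle^2}+C|P|^2 .$$
This is absorbed by (22), which proves (B). ∎

## 5. Nonlinear stability: proof of (C)

The space $H^2(\mathbb T^3)$ is an algebra, and $\mathcal L$ is strongly elliptic with constant coefficients. So (1) is locally well posed in $H^2$. The solution is smooth for $t>0$ and continues as long as its $H^2$ norm stays bounded.

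The difference $w=Q^\varepsilon-Q^K$ satisfies
$$\partial_tw=\mathcal Lw-H,\qquad H=\varepsilon^{-2}\big(f(Q^K+w)-f(Q^K)\big)+R^K .$$
The Gagliardo–Nirenberg inequality gives
$$\|w\|_\infty\le C\|w\|^{1/4}\|w\|_{H^2}^{3/4}\le C\varepsilon^{-9/2}\mathcal E(w)^{1/2}. \tag{23}$$
As $k\ge7$, initially $\|w\|_\infty\le C\varepsilon^{5/2}$. Consider the maximal time interval in $[0,T]$, starting at $0$, on which $\|w\|_\infty\le\varepsilon^2$. On it, (A) and $K\ge k+1$ give
$$|H-\varepsilon^{-2}f'(Q^K)w|\le C(|w|+\varepsilon^k),\qquad|\nabla H|\le C\big(\varepsilon^{-2}|\nabla w|+\varepsilon^{-3}|w|+\varepsilon^{k-1}\big).$$

Test the equation with $w$ and use (B). This gives $\frac d{dt}\|w\|^2\le C\|w\|^2+C\varepsilon^{2k}$, so $\|w\|\le C\varepsilon^k$ by Gronwall's inequality.

Next test with $\Delta^2w$, and put $X=\|\nabla\Delta w\|$. Using $\|\nabla w\|\le\|w\|^{2/3}X^{1/3}$ and Young's inequality,
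$$\tfrac12\tfrac d{dt}\|\Delta w\|^2+\beta^2X^2\le\|\nabla H\|X\le C\varepsilon^{2(k-3)/3}X^{4/3}+C\varepsilon^{k-3}X\le\beta^2X^2+C\varepsilon^{2k-6}.$$
With the initial bound, this gives $\|\nabla^2w\|^2=\|\Delta w\|^2\le C\varepsilon^{2k-12}$. Hence also $\|\nabla w\|^2\le\|w\|\|\Delta w\|\le C\varepsilon^{2k-6}$.

Thus $\mathcal E(w)\le C\varepsilon^{2k}$ on the interval. By (23), $\|w\|_\infty\le C\varepsilon^{5/2}\le\varepsilon^2/2$ there for small $\varepsilon$. The interval is therefore all of $[0,T]$, and (C) follows. ∎
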